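# Soliton scattering in the box-ball system: a short proof by affine symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuda, Okado and Yamada proved that two solitons of the coloured box-ball system scatter by the combinatorial $R$-matrix, with phase shift given by the energy function, and that many-soliton scattering factorizes. We prove both statements at once. All the affine crystal operators on soliton labels, including the zeroth, are symmetries of the dynamics. They reduce any collision to a one-colour collision, which a short induction solves. The proof needs no Yang–Baxter equation, no commuting time evolutions, no conserved quantities, and no formula for the $R$-matrix or energy of the solitons.

## 1. Introduction

The box-ball system of Takahashi and Satsuma [TS] has a version with balls of several colours. Tokihiro, Nagai and Satsuma [TNS] showed that colliding solitons exchange colours by the combinatorial $R$-matrix. The main theorem of Fukuda, Okado and Yamada [FOY, Theorem 4.6] says:

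1. Under a carrier of any capacity $r>l_2$, solitons of lengths $l_1>l_2$ scatter by the combinatorial $R$-matrix, with phase shift $2l_2+H$, where $H$ is the energy function.
2. The scattering of several solitons of distinct lengths factorizes into two-body scatterings.

### Previous proofs

The shortest proofs I know are the original one and that of Hatayama, Kuniba, Okado, Takagi and Yamada [HKOTY, §1.2]. Both use the classical crystal operators to reduce (1) to highest weight elements, on which $R$ and $H$ are known explicitly.

The proof in [FOY] then computes a two-colour collision for capacity $l_2+1$. It passes to other capacities using the commutativity of the time evolutions, a consequence of the Yang–Baxter equation. The proof in [HKOTY] instead reduces to one colour with a further commuting evolution, built from an antisymmetric tensor crystal. Both obtain (2) by a second argument with commuting evolutions, which [FOY] writes out for the lengths $3,2,1$.

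There are also proofs by rigged configurations [KOSTY, Sa, LS]. They apply more widely, but rest on the Kerov–Kirillov–Reshetikhin bijection and its compatibility with the $R$-matrix.

### What is new

The theorem is that of [FOY]; the contribution is the proof. Its main point is Lemma 1: the *affine* crystal operator on soliton labels is also a symmetry of the dynamics. The maps $R$ and $H$ are defined by their behaviour under exactly these operators, so they never have to be computed. To my knowledge this argument has not appeared before.

| Ingredient | [FOY] | [HKOTY] | Here |
|---|---|---|---|
| Yang–Baxter equation and commuting evolutions | yes | yes | no |
| Highest weight elements, with their values of $R$ and $H$ | yes | yes | no |
| Computation of a collision with two colours | yes | no | no |
| An auxiliary crystal and time evolution | no | yes | no |
| Separate arguments for (1) and (2) | yes | yes | no |

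These ingredients are replaced by three short lemmas, all proved below. The proof covers every number of solitons and every capacity $r>l_2$, including collisions in which many solitons meet at once. It cites only the two facts (F1) and (F2) of Section 2, which describe the objects in the statement.

### Borrowed ideas

Imamura, Mucciconi and Sasamoto [IMS], and the same authors with Scrimshaw [IMSS], use affine crystal symmetries to reduce skew RSK dynamics to simpler dynamics. Takagi [Ta] gives a different reduction of the coloured box-ball system to one colour. Hatayama, Kuniba and Takagi [HKT] showed that crystal reflections describe the motion of the balls of one colour.

Lemma 2 is a form of the known connectedness of these tensor products [AK]. Lemma 3 is the known one-colour phase shift formula (see [ER]). Its proof is "10-elimination" with "0-solitons" [YYT, KNTW], run backwards and written in terms of the endpoints of blocks of balls.

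## 2. Definitions and statement

### Crystals

Fix $n\ge2$ and put $N=n-1$. Let $B_l$ be the set of multisets of $l$ letters from $\{1,\dots,n\}$. Let $B'_l$ be the set of those with letters in $\{1,\dots,N\}$.

For distinct letters $a,c$, the operator $e_{a\to c}$ acts on a sequence of multisets $b_1\otimes\dots\otimes b_m$ by the *signature rule*:

- For each factor in turn, write a $-$ for each $a$ in it, then a $+$ for each $c$.
- Cancel adjacent pairs $+-$ until the surviving signs read $-^{\varepsilon}+^{\varphi}$.
- Change the letter of the rightmost surviving $-$ from $a$ to $c$. If $\varepsilon=0$, the result is $0$.

This turns the surviving signs into $-^{\varepsilon-1}+^{\varphi+1}$ and leaves the cancelled pairs alone. So the operator is injective where it is nonzero, and $\varepsilon,\varphi$ count how often it and its inverse can be applied.

The *crystal operators* are
$$
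\begin{array}{lll}
e_i=e_{i+1\to i}\quad(1\le i<n), & e_0=e_{1\to n} & \text{on products of the }B_l,\\[2pt]
e'_i=e_{i+1\to i}\quad(1\le i<N), & e'_0=e_{1\to N} & \text{on products of the }B'_l.
\end{array}
$$
If $N=1$ there are no operators $e'_i$.

An *isomorphism* is a bijection that preserves the total multiset of letters and commutes with the crystal operators. It therefore preserves $\varepsilon$ and $\varphi$. Since signs can be cancelled in any order, an isomorphism applied to consecutive factors of a longer product is again an isomorphism.

We take as given the two standard facts with which the problem is set up.

**(F1)** [NY] The isomorphism $B_r\otimes B_1\to B_1\otimes B_r$ is the following exchange. A *carrier* in $B_r$ meets a letter $a$. It gives up its largest letter smaller than $a$, or its largest letter if it has no smaller one, and takes $a$.

**(F2)** [KMN, NY] There is an isomorphism $B'_l\otimes B'_{l'}\to B'_{l'}\otimes B'_l$, written $b\otimes c\mapsto\tilde c\otimes\tilde b$. There is also an integer-valued *energy function* $H(b\otimes c)$, defined by $H(N^l\otimes N^{l'})=0$ and the following rule. Applying $e'_0$ raises $H$ by $1$ if it acts on the left factor of both $b\otimes c$ and $\tilde c\otimes\tilde b$. It lowers $H$ by $1$ if it acts on the right factor of both. In all other cases the $e'_i$ preserve $H$.

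### The dynamics

A *state* is a row of boxes indexed by $\mathbb Z$, each holding one letter, with all but finitely many letters equal to $n$. The letter $n$ means an empty box. The letters $1,\dots,N$ are coloured balls.

The time evolution $T_r$ passes an initially empty carrier $n^r$ through the state from left to right, using (F1) at each box. Beyond the last ball, the carrier drops one ball per box until it is empty again.

If $r$ is at least the number of balls, the carrier always contains an $n$ when it meets a ball. The result then no longer depends on $r$, and is called $T_\infty$. Since the number of balls never changes, it suffices to treat finite $r$.

### Solitons

A *soliton* of length $l$ is a pair $(b,x)\in B'_l\times\mathbb Z$, written $z^{-x}b$ in [FOY]. It stands for the letters of its *label* $b$, placed in weakly decreasing order in the boxes $x,\dots,x+l-1$.

A list of solitons
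$$\beta=(b_1,x_1)\otimes\dots\otimes(b_m,x_m)$$
of lengths $l_1,\dots,l_m$ is *separated* if $x_{j+1}\ge x_j+2l_j$ for all $j<m$. That is, each soliton is followed by at least as many empty boxes as its length. A separated list defines a state $[\beta]$.

Put $v_j=\min(r,l_j)$. The *free motion* $\beta(t)$ of any list is obtained by replacing each $x_j$ with $x_j+v_jt$. We have
$$
T_r[\beta]=[\beta(1)]\qquad\text{if $\beta$ is separated.}\tag{1}
$$
Indeed, an empty carrier entering soliton $j$ meets its letters in weakly decreasing order. By (F1) it gives up $v_j$ letters $n$, and then the balls in the order in which it took them. It is empty again $v_j$ boxes after the end of the soliton.

For solitons of lengths $l>l'$, define
$$
R\big((b,x)\otimes(c,y)\big)=(\tilde c,\,y-\delta)\otimes(\tilde b,\,x+\delta),
\qquad \delta=2l'+H(b\otimes c).\tag{2}
$$

> **Theorem.** Let $m\ge2$, $l_1>\dots>l_m\ge1$ and $l_2<r\le\infty$. Let $S$ be any composite of $\binom m2$ maps $R$, each acting on two adjacent factors with the longer one on the left, so that $S$ reverses the order of the lengths. Then, for every separated list $\beta$ with lengths $l_1,\dots,l_m$,
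> $$T_r^{\,t}[\beta]=[(S\beta)(t)]\qquad\text{for all sufficiently large }t.$$

The case $m=2$ is part (1) of the theorem of [FOY]. The general case is part (2).

## 3. Proof

Let $e'_i$ act on a list of solitons through its labels, with one addition: **$e'_0$ also moves the soliton that it changes one box to the left.** These operators commute with free motion, since they keep the lengths and choose a factor without regard to positions.

They also commute with $R$. For the labels this is (F2). For the positions only $e'_0$ matters, and (F2) gives:

| Factor changed in $b\otimes c$ | Factor changed in $\tilde c\otimes\tilde b$ | Change in $(x,y,\delta)$ | Change in $(y-\delta,\,x+\delta)$ |
|---|---|---|---|
| left | left | $(-1,0,1)$ | $(-1,0)$ |
| right | left | $(0,-1,0)$ | $(-1,0)$ |
| left | right | $(-1,0,0)$ | $(0,-1)$ |
| right | right | $(0,-1,-1)$ | $(0,-1)$ |

In each row, the outgoing soliton that moves is the one whose label changes. Hence
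$$
e'_iS=Se'_i.\tag{3}
$$

### Step 1. The operators are symmetries of the dynamics

**Lemma 1.** *Let $N\ge2$, $0\le i<N$ and $k\ge1$. Suppose that $\alpha$, $\gamma$, $e'_i\alpha$ and $e'_i\gamma$ are nonzero separated lists. If $T_r^k[e'_i\alpha]=[e'_i\gamma]$, then $T_r^k[\alpha]=[\gamma]$.*

*Proof.* Restrict the states to a window of $L$ boxes with long empty margins, and let $U=(n^r)^{\otimes k}$. Passing $k$ carriers through the window is an isomorphism
$$
\Phi:B_r^{\otimes k}\otimes B_1^{\otimes L}\to B_1^{\otimes L}\otimes B_r^{\otimes k},
$$
and $\Phi(U\otimes\eta)=T_r^k\eta\otimes U$ for $\eta=[\alpha]$ and $\eta=[e'_i\alpha]$.

It suffices to find an operator $E$ that commutes with $\Phi$, is injective where nonzero, and satisfies
$$
E(U\otimes[\alpha])=U\otimes[e'_i\alpha],\qquad
E([\gamma]\otimes U)=[e'_i\gamma]\otimes U.\tag{4}
$$
For then the hypothesis says that $E$ sends $\Phi(U\otimes[\alpha])$ and $[\gamma]\otimes U$ to the same nonzero element, so they are equal.

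*Case $i\ne0$.* Take $E=e_i$. A soliton is written in decreasing order, so it contributes the same signs as its label. Empty boxes and empty carriers contribute none. Thus $e_i$ selects the same soliton as $e'_i$ and changes its last $i+1$ to $i$. This keeps the soliton in decreasing order and gives (4).

*Case $i=0$.* Consider the signs for $e_N$, namely $-$ for $n$ and $+$ for $N$. Let $\sigma$ be the Lascoux–Schützenberger reflection, which replaces the surviving signs $-^\varepsilon+^\varphi$ by $-^\varphi+^\varepsilon$ and changes their letters accordingly. It is an involution. It acts as $e_N^{\varepsilon-\varphi}$, so it commutes with isomorphisms. Take
$$E=\sigma e_0\sigma .$$

Write a soliton at position $x$ as $N^p\,u\,1^q$, where the word $u$ contains neither $N$ nor $1$. In a separated state, its $p$ letters $N$ cancel the $p$ empty boxes just after it. All other letters $n$ survive, including those of $U$ on either side, and $\sigma$ turns them into $N$:
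$$
\cdots n\,n\ \ N^p\,u\,1^q\,n^p\ \ n\,n\cdots
\quad\overset{\sigma}{\longmapsto}\quad
\cdots N\,N\ \ N^p\,\underline{u\,1^q\,n^p}\ \ N\,N\cdots .
$$
So each soliton becomes a block $u\,1^q\,n^p$, starting at $x+p$, on a background of letters $N$.

For $e_0$, this block has signs $-^q+^p$ and the background has none. These are exactly the signs of the soliton's label for $e'_0$. Hence $e_0$ selects the same soliton as $e'_0$. It turns the block into $u\,1^{q-1}n^{p+1}$, which starts at
$$x+p=(x-1)+(p+1).$$
This is the block of the soliton $N^{p+1}u\,1^{q-1}$ at position $x-1$, which is the soliton produced by $e'_0$. Therefore
$$e_0\sigma(U\otimes[\alpha])=\sigma(U\otimes[e'_0\alpha]),$$
and likewise for $[\gamma]\otimes U$. Applying $\sigma$ gives (4). ∎

### Step 2. The operators remove the colours

**Lemma 2.** *Every list of solitons is carried by some sequence of the operators $e'_i$ to a list whose balls all have colour $N$.*

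*Proof.* We may assume $N\ge2$. Read colours modulo $N$. Let $D_a$ apply $e_{a\to a-1}$ as often as possible, so that it changes every surviving $a$ into $a-1$. A *sweep* applies $D_N,D_{N-1},\dots,D_1$ in this order.

Suppose the first $j-1$ factors contain only the letter $a$. Then no $+$ precedes any $a$ of the first $j$ factors, so $D_a$ changes all of these letters.

Consequently, if the first $j-1$ factors contain only $N$ before a sweep, then the first $j$ factors contain only $1$ after $D_N,\dots,D_2$, and only $N$ after $D_1$. So $m$ sweeps suffice for $m$ factors. ∎

### Step 3. One colour

For the rest of the proof, fix lengths, a finite $r$, and $S$ as in the Theorem. The speeds satisfy $v_1>\dots>v_m$. So for any list $\beta$ with these lengths, separated or not, the lists $\beta(-s)$ and $(S\beta)(t)$ are separated when $s$ and $t$ are large. We shall prove for every such $\beta$ that
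$$
T_r^{\,s+t}[\beta(-s)]=[(S\beta)(t)]\qquad\text{for all sufficiently large }s,t.\tag{$*$}
$$

**Lemma 3.** *Statement $(*)$ holds if all balls have colour $N$.*

*Proof.* Here every $H$ that occurs is $0$, and $S$ exchanges each pair of lengths once. So $S$ reverses the list and shifts the soliton of length $l_j$ by
$$
\Delta_j=2\sum_{i>j}l_i-2(j-1)\,l_j .
$$

Describe a one-colour state by *walls* $w_1\le\dots\le w_{2m}$, which may coincide. The balls fill the intervals $[w_i,w_{i+1})$ with $i$ odd. Put $w_{2m+1}=\infty$.

The carrier picks up balls while it has room, and drops them into empty boxes while it has any. So in each interval $[w_i,w_{i+1})$ it switches the first $d_i$ boxes between full and empty, where
$$
c_1=r,\qquad d_i=\min(w_{i+1}-w_i,\ c_i),\qquad c_{i+1}=r-c_i+d_i.\tag{5}
$$
Here $c_i$ is the carrier's free room (for odd $i$) or load (for even $i$) on entering the interval. Thus $T_r$ moves the wall $w_i$ to $w_i+d_i$. Call a sequence $w(t)$, $t\in\mathbb Z$, that obeys this rule an *$r$-orbit*. There are two ways to make new orbits from old.

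**(a) Adding a stationary double wall.** Inserting two walls at a fixed position $y$, at all times, turns an $r$-orbit into an $r$-orbit.

Indeed, the state is unchanged, so the same boxes are switched. If $y<w_1$, the new walls do not move. If $w_i\le y<w_{i+1}$, the walls $w_i,y,y$ move to
$$\min(w_i+d_i,\,y),\qquad y,\qquad \max(w_i+d_i,\,y),$$
which is the multiset $\{w_i+d_i,y,y\}$. The other walls move as before.

**(b) Stretching.** If $w_i(t)$ is an $r$-orbit and $k\ge0$, then $w_i(t)+k(i+t)$ is an $(r+k)$-orbit.

Indeed, by (5), adding $k$ to $r$ and to every $w_{i+1}-w_i$ adds $k$ to every $c_i$ and every $d_i$.

The lemma follows from the next claim, which we prove by induction on $m$, allowing any $r\ge1$ when $m=1$.

*Claim. For any integers $x_1,\dots,x_m$, there is an $r$-orbit whose walls are the pairs $\{x_j+v_jt,\ x_j+v_jt+l_j\}$ for $t\ll0$, and the same pairs shifted by $\Delta_j$ for $t\gg0$.*

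For $m=1$, (5) gives $d_1=d_2=v_1$, as required.

For $m\ge2$, put $k=l_m<r$ and $y_j=x_j-k(2j-1)$. By induction, take the $(r-k)$-orbit with lengths $l_j-k$ and positions $y_j$, for $j<m$. Use (a) to add a double wall at $y_m$, and regard it as an $m$-th soliton with length, speed and shift zero. Now, for every $j\le m$, soliton $j$ has length $l_j-k$, speed $v_j-k$, and shift
$$
2\sum_{i>j}(l_i-k)-2(j-1)(l_j-k)=\Delta_j-2k(m-2j+1).
$$

The speeds strictly decrease with $j$. So the walls of soliton $j$ have indices $2j-1$ and $2j$ for $t\ll0$. For $t\gg0$ the order of the solitons is reversed, and these indices have changed by $2(m-2j+1)$. Stretching by $k$ therefore gives soliton $j$ length $l_j$, speed $v_j$, incoming position $y_j+k(2j-1)=x_j$, and shift $\Delta_j$. ∎

### Conclusion

Suppose that $e'_i\beta\ne0$ and that $(*)$ holds for $e'_i\beta$. Put $\alpha=\beta(-s)$ and $\gamma=(S\beta)(t)$. By (3), and because $e'_i$ commutes with free motion,
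$$
e'_i\alpha=(e'_i\beta)(-s),\qquad e'_i\gamma=(Se'_i\beta)(t).
$$
For large $s$ and $t$, all four lists are separated and $T_r^{s+t}[e'_i\alpha]=[e'_i\gamma]$. Lemma 1 then gives $(*)$ for $\beta$.

By Lemma 2, finitely many operators carry any $\beta$ to a one-colour list, and $(*)$ holds for that list by Lemma 3. Hence $(*)$ holds for every $\beta$.

Finally, let $\beta$ be separated. Its gaps only grow as we go back in time, so $\beta(-s)$ is separated for all $s\ge0$. By (1), $T_r^s[\beta(-s)]=[\beta]$. Substituting this into $(*)$ proves the Theorem. ∎

## 4. A consequence and an example

The left side of $(*)$ does not involve $S$, and a separated list is determined by its state. So $S$ does not depend on the order of the two-body scatterings. For $m=3$ this is the Yang–Baxter equation for (2) with distinct lengths, obtained here as a consequence of the proof.

For an example, take $n=3$, $r=\infty$ and $\beta=(11,0)\otimes(2,4)$. Two applications of $e'_0$ remove the colours:
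$$
\begin{array}{ccccc}
(11,0)\otimes(2,4)&\xrightarrow{\ e'_0\ }&(12,-1)\otimes(2,4)&\xrightarrow{\ e'_0\ }&(22,-2)\otimes(2,4)\\
\downarrow&&\downarrow&&\downarrow\\
(1,3)\otimes(12,1)&\xrightarrow{\ e'_0\ }&(1,3)\otimes(22,0)&\xrightarrow{\ e'_0\ }&(2,2)\otimes(22,0).
\end{array}
$$
The right column is a one-colour collision, with shifts $\pm2$. Undoing the two operators along the bottom row predicts outgoing solitons $1$ at position $3+t$ and $21$ at position $1+2t$. The actual evolution, with dots for empty boxes and starting at box $0$, agrees:

```
t=0   11..2......
t=1   ..11.2.....
t=2   ....112....
t=3   ......121..
t=4   .......1.21
```

## References

- **[AK]** T. Akasaka, M. Kashiwara, *Finite-dimensional representations of quantum affine algebras*, Publ. RIMS 33 (1997).
- **[ER]** N. M. Ercolani, J. Ramalheira-Tsu, *A path-counting analysis of phase shifts in box-ball systems*, SIGMA 18 (2022), 063.
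- **[FOY]** K. Fukuda, M. Okado, Y. Yamada, *Energy functions in box ball systems*, Int. J. Mod. Phys. A 15 (2000); arXiv:math/9908116.
- **[HKOTY]** G. Hatayama, A. Kuniba, M. Okado, T. Takagi, Y. Yamada, *Scattering rules in soliton cellular automata associated with crystal bases*, Contemp. Math. 297 (2002); arXiv:math/0007175.
- **[HKT]** G. Hatayama, A. Kuniba, T. Takagi, *Factorization of combinatorial R matrices and associated cellular automata*, J. Stat. Phys. 102 (2001).
- **[IMS]** T. Imamura, M. Mucciconi, T. Sasamoto, *Skew RSK dynamics: Greene invariants, affine crystals and applications to q-Whittaker polynomials*, arXiv:2106.11922.
- **[IMSS]** T. Imamura, M. Mucciconi, T. Sasamoto, T. Scrimshaw, *Skew column RSK dynamics and the box-ball system*, arXiv:2606.17525.
- **[KMN]** S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima, A. Nakayashiki, *Affine crystals and vertex models*, Int. J. Mod. Phys. A 7, Suppl. 1A (1992).
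- **[KNTW]** S. Kakei, J. J. C. Nimmo, S. Tsujimoto, R. Willox, *Linearization of the box-ball system: an elementary approach*, arXiv:1709.10195.
- **[KOSTY]** A. Kuniba, M. Okado, R. Sakamoto, T. Takagi, Y. Yamada, *Crystal interpretation of Kerov–Kirillov–Reshetikhin bijection*, Nucl. Phys. B 740 (2006).
- **[LS]** X. Liu, T. Scrimshaw, *A uniform approach to soliton cellular automata using rigged configurations*, arXiv:1706.02443.
- **[NY]** A. Nakayashiki, Y. Yamada, *Kostka polynomials and energy functions in solvable lattice models*, Selecta Math. 3 (1997).
- **[Sa]** R. Sakamoto, *Crystal interpretation of Kerov–Kirillov–Reshetikhin bijection II. Proof for $\mathfrak{sl}_n$ case*, J. Algebraic Combin. 27 (2008), 55–98.
- **[Ta]** T. Takagi, *Separation of colour degree of freedom from dynamics in a soliton cellular automaton*, arXiv:math-ph/0411013.
- **[TNS]** T. Tokihiro, A. Nagai, J. Satsuma, *Proof of solitonical nature of box and ball systems by means of inverse ultra-discretization*, Inverse Problems 15 (1999).
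- **[TS]** D. Takahashi, J. Satsuma, *A soliton cellular automaton*, J. Phys. Soc. Japan 59 (1990).
- **[YYT]** D. Yoshihara, F. Yura, T. Tokihiro, *Fundamental cycle of a periodic box-ball system*, J. Phys. A 36 (2003).
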